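# Coefficient asymptotics for every real hyperplane arrangement in every direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov, Melczer and Pemantle determined the coefficient asymptotics of a function with poles on a real hyperplane arrangement, provided that the arrangement is simple and the direction is generic. We remove both hypotheses. We decompose the Cauchy cycle explicitly and prove an expansion to all orders that is uniform across all transitions between regimes. We also compute the neighbourhood exponential growth rate for every numerator. The uniform expansion extends to a class of nonlinear denominators.

## 1. Introduction

Let
$$F(z)=\sum_{r\in\mathbb N^d}a_rz^r=\frac{G(z)}{H(z)},\qquad H=\prod_{j=1}^m\ell_j^{p_j},\qquad \ell_j(z)=1-b_j\cdot z,$$
where $G=\sum g_\alpha z^\alpha$ is entire, $b_j\in\mathbb R^d\setminus\{0\}$, and the $p_j$ are positive integers.

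**Previous results.** The main theorem of Baryshnikov, Melczer and Pemantle [1] assumes that the arrangement is simple and that the direction of $r$ is generic. It says that the Cauchy torus is homologous, modulo chains of very low height, to the sum of the linking tori of the contributing points. Each linking torus gives an asymptotic series, uniform on compact sets of generic directions. Outside these hypotheses [1] has partial results.

* Non-simple arrangements are reduced to simple ones by partial fractions. The summands can cancel, and an example in [1, §5] shows that their criterion for the exponential rate then fails.
* In non-generic directions, the leading term is found when the dominant point is an intersection of $d$ independent hyperplanes and the direction lies on a codimension-one face of its normal cone. The transition across that face is found for simple poles. Higher codimension is left open [1, §6].

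Local expansions at minimal multiple points are due to Pemantle and Wilson [2] and Raichev and Wilson [3]. Non-generic directions have since been analysed for particular lattice path models [4]. Queueing networks, where $b_j\ge0$, have been studied through real integral representations [5, 6]. To my knowledge, [1] remains the best general result.

**What is new.** Theorems 1–4 hold for every real arrangement, all multiplicities and every direction.

* Theorem 1 decomposes the Cauchy cycle, with explicit integer weights.
* Theorem 2 is an expansion to all orders. Its constants depend on neither the direction nor the positions of the hyperplanes.
* Theorem 3 gives the power of $n$, the leading constant and a full expansion in every transition window, in any codimension.
* Theorem 4 determines the neighbourhood exponential rate by an ideal membership test, for every numerator.
* Theorem 5 extends Theorem 2 to sufficiently high powers of determinantal and real-zero polynomials.

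Imaginary fibres and the device of multiplying $F$ by a polynomial come from [1]. The use of Euler's integral follows [5]. The ideal in Theorem 4 is suggested by Jeffrey–Kirwan residue theory [7], and the last step of its proof is modelled on Kirwan's stratification by height.

## 2. Results

Products, quotients and square roots of vectors are taken coordinatewise. We write $|\cdot|$ for the 1-norm and put
$$r_{\min}=\min_kr_k,\quad \ell^S=\prod_{j\in S}\ell_j^{p_j},\quad p(S)=\sum_{j\in S}p_j,\quad P=p([m]),\quad \|G\|_x=\sum_\alpha|g_\alpha x^\alpha|.$$
A quantity is *negligible* if it is $O(e^{-A|r|})$ for every $A$, uniformly for $r/|r|$ in compact subsets of $\mathbb R_{>0}^d$.

A *direction* is a vector $\rho\in\mathbb R^d_{>0}$. Its *height function* is $h_\rho(x)=-\sum_k\rho_k\log|x_k|$. Orthants are open. A *chamber* is a component of the complement in $\mathbb R^d$ of the hyperplanes $\ell_j=0$ and the coordinate hyperplanes. For a chamber $B$, let $B^+=\{j:\ell_j>0\text{ on }B\}$, and let $\operatorname{sgn}B$ be the sign of $x_1\cdots x_d$ on $B$. Let $U=\{x:\ell_j(x)>0\text{ for all }j\}$.

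For $r_{\min}\ge2$, put $G_r=\sum_{\alpha\le r/2}g_\alpha z^\alpha$ and
$$I_B(r)=\frac{\operatorname{sgn}B}{(2\pi i)^d}\int_{x+i\mathbb R^d}\frac{G_r(z)}{H(z)}\,\frac{dz}{z^{r+\mathbf 1}}\qquad(x\in B).\tag{1}$$
By Lemma 6 below, this does not depend on $x$, and the truncation error $R(r)=[z^r]\,(G-G_r)/H$ is negligible. If $G$ is a polynomial, then $R(r)=0$ for $r_{\min}\ge2\deg G$.

### The decomposition

Fix $\rho$. For $\sigma\in(\mathbb R\setminus\{0\})^d$ let $J(\sigma)=\{j:\ell_j(\sigma)=0\}$. Call $S\subseteq J(\sigma)$ *supporting* if $\rho$ is a nonnegative combination of the vectors $\sigma b_j$, $j\in S$. Call $\sigma$ *contributing* if $J(\sigma)$ is supporting.

For contributing $\sigma$, put $m_\sigma(B)=0$ if $\sigma\notin\overline B$, and otherwise
$$m_\sigma(B)=\sum_{\substack{S\text{ supporting}\\ S\supseteq B^+\cap J(\sigma)}}(-1)^{|S\setminus B^+|}.$$
Let $I_\sigma=\sum_Bm_\sigma(B)I_B$. Let $B_\sigma$ be the chamber containing $(1-\varepsilon)\sigma$ for small $\varepsilon>0$.

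**Theorem 1.** *Every direction has finitely many contributing points, and the following hold.*

*(a) For a bounded chamber $B$, the sum $\sum_\sigma m_\sigma(B)$ is $1$ if $B\subset U$ and $0$ otherwise. Consequently, for all $r$ with $r_{\min}\ge2$,*
$$a_r=\sum_{\sigma\text{ contributing}}I_\sigma(r)+R(r).$$

*(b) We have $m_\sigma(B_\sigma)=1$. Every other chamber with $m_\sigma(B)\ne0$ contains a point strictly lower than $\sigma$.*

*(c) If $S\subseteq J(\sigma)$ is not supporting and $S'\subseteq S$, then $\sum_{B:\,B^+\cap S=S'}m_\sigma(B)=0$.*

In the notation of [1], the Cauchy torus satisfies $\mathcal T\doteq\sum_{B\subset U}\operatorname{sgn}(B)\,\mathcal C_B$, and fibres $\mathcal C_B$ over unbounded chambers are null. Neither fact uses simplicity or genericity. So (a) gives
$$\mathcal T\doteq\sum_{\sigma\text{ contributing}}\tau_\sigma,\qquad \tau_\sigma=\sum_B\operatorname{sgn}(B)\,m_\sigma(B)\,\mathcal C_B .$$
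In the simple generic case only $J(\sigma)$ is supporting. Then $\tau_\sigma$ is the linking torus, and we recover the main theorem of [1].

### The uniform expansion

Let $\varphi$ be the standard Gaussian density on $\mathbb R^d$. For $g$ holomorphic near $\mathbf 1$, define polynomials $Q^g_\alpha$ by expanding in $\varepsilon=(\varepsilon_1,\dots,\varepsilon_d)$:
$$g(\mathbf 1+\varepsilon s)\prod_{k=1}^d\frac{1}{1+\varepsilon_ks_k}\exp\Big(\sum_{l\ge3}\frac{(-1)^l\varepsilon_k^{l-2}s_k^l}{l}\Big)=\sum_\alpha\varepsilon^\alpha Q^g_\alpha(s).\tag{2}$$
Thus $Q_0^g=g(\mathbf 1)$, and $Q_\alpha^g$ is linear in the derivatives of $g$ at $\mathbf 1$ of order at most $|\alpha|$.

Let $B$ be a bounded chamber. Change the signs of $\ell_j$ and $b_j$ for $j\notin B^+$, absorbing the overall sign into $G$. Let $\sigma=\sigma_B(r)$ be the minimizer of $h_r$ on $\overline B$. For a polynomial $Q$ put
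$$W_B[Q]=\frac1{\sqrt{r_1\cdots r_d}}\int_{\mathbb R_{\ge0}^m}\big(Q(\partial)\varphi\big)\Big(\frac{\sum_jt_j\,\sigma b_j-r}{\sqrt r}\Big)\prod_j\frac{t_j^{p_j-1}e^{-t_j\ell_j(\sigma)}}{(p_j-1)!}\,dt,\tag{3}$$
and let $W_B=W_B[1]>0$. These Gaussian integrals over an orthant are multivariate analogues of the error function.

**Theorem 2.** *Let $N\ge1$ and $g(\zeta)=G(\sigma\zeta)$. As $r_{\min}\to\infty$,*
$$I_B(r)=\sigma^{-r}\Big(\sum_{|\alpha|<N}r^{-\alpha/2}\,W_B[Q_\alpha^g]+O\big(r_{\min}^{-N/2}\,\|G\|_{2\sigma}W_B\big)\Big),$$
*and $W_B[Q^g_\alpha]=O(\|G\|_{2\sigma}W_B)$ for $|\alpha|<N$. The constants depend only on $d$, $P$ and $N$. In particular,*
$$a_r=\sum_{B\subset U\text{ bounded}}\sigma_B^{-r}\,W_B\Big(G(\sigma_B)+O\big(r_{\min}^{-1/2}\|G\|_{2\sigma_B}\big)\Big)+R(r).\tag{4}$$

The sum in (4) has at most $2^d$ terms. For polynomial $G$ there is no restriction on the ratios $r_k/r_l$, and the hyperplanes may move or collide as $r$ grows.

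### Non-generic directions and transition windows

Let $\sigma$ be contributing for $\rho$. Write $J=J(\sigma)$ and $v_j=\sigma b_j$, and let
$$\Lambda=\Big\{t\in\mathbb R_{\ge0}^J:\ \sum_jt_jv_j=\rho\Big\}.$$
Let $J_0$ be the set of coordinates that vanish identically on $\Lambda$. Put $J_+=J\setminus J_0$ and $E=\operatorname{span}(v_j:j\in J_+)$.

Let $T$ be the density on $E$ of the image of the measure $\prod_{j\in J_+}t_j^{p_j-1}dt_j/(p_j-1)!$ on $\mathbb R^{J_+}_{\ge0}$ under $t\mapsto\sum t_jv_j$. This is a multivariate truncated power. Let $\varphi_\rho$ be the centred Gaussian density with covariance $\operatorname{diag}(\rho)$.

**Theorem 3.** *Let $r=n\rho+\sqrt n\,\theta$ with $\theta$ bounded. For every $N$, uniformly in $\theta$,*
$$I_\sigma(r)=\sigma^{-r}n^{\kappa}\Big(\sum_{l<N}c_l(\theta)n^{-l/2}+O(n^{-N/2})\Big),\qquad \kappa=p(J_+)+\frac{p(J_0)-d-\dim E}{2}.$$
*Each $c_l(\theta)$ is linear in the derivatives of $G$ at $\sigma$ of order at most $l$, and*
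$$c_0(\theta)=\frac{G(\sigma)\,T(\rho)}{\ell^{[m]\setminus J}(\sigma)}\int_E\int_{\mathbb R_{\ge0}^{J_0}}\varphi_\rho\Big(y+\sum_{j\in J_0}s_jv_j-\theta\Big)\prod_{j\in J_0}\frac{s_j^{p_j-1}}{(p_j-1)!}\,ds\,dy .$$
*This is nonzero whenever $G(\sigma)\ne0$.*

In both of the following examples, $\sigma=\mathbf 1$ is the unique highest contributing point.

*Codimension two.* Let $F=\prod_{j=1}^3\big(1-(z_1+z_2+z_3+z_j)/4\big)^{-1}$ and $\rho=(2,1,1)$. Then $J_0=\{2,3\}$, $\kappa=0$ and $\det(v_j)=1/16$. For $Z$ with density $\varphi_\rho$,
$$c_0(0)=16\Pr[\,3Z_2-Z_1-Z_3\ge0,\ 3Z_3-Z_1-Z_2\ge0\,].$$
The two forms have correlation $-1/3$, so
$$a_{2n,n,n}\to\frac8\pi\arccos\frac13 .$$

*Non-simple and non-generic.* Let $F=1/(\ell_1\ell_2\ell_3)$ with $b_1=(\frac23,\frac13)$, $b_2=(\frac12,\frac12)$ and $b_3=(\frac13,\frac23)$. For $\rho=(2,1)$ we get $\kappa=\frac12$ and $a_{2n,n}\sim6\sqrt{3n/\pi}$.

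### The exponential rate

As in [1], the *neighbourhood exponential rate* is
$$\overline\beta(\rho)=\limsup_{n\to\infty,\ r/n\to\rho}\ \frac1n\log|a_r|.$$
For contributing $\sigma$, define an ideal of the ring of entire functions:
$$\mathfrak a_\sigma(\rho)=\big\langle\,\ell^{J(\sigma)\setminus S}:\ S\subseteq J(\sigma)\text{ not supporting}\,\big\rangle .$$

**Theorem 4.** *For every arrangement, every entire $G$ and every direction,*
$$\overline\beta(\rho)=\max\{h_\rho(\sigma):\ \sigma\text{ contributing},\ G\notin\mathfrak a_\sigma(\rho)\},$$
*where $\max\emptyset=-\infty$.*

The generators are homogeneous in $z-\sigma$. So for polynomial $G$ this is an ordinary polynomial ideal membership test. In the four-line example of [1, §5], with $\rho$ between the two middle normals, $\mathfrak a_\sigma=\langle\ell_1\ell_2,\ell_3\ell_4\rangle$. This identifies all numerators that cause the drop observed there. Theorem 4 does not address cancellation confined to a single ray, such as on the diagonal of $(x-y)/(1-x-y)$.

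## 3. Fibre integrals

Call $H$ a *Laplace denominator* if it has an absolutely convergent representation
$$\frac1{H(z)}=\int_{\mathcal C}e^{-t\cdot L(z)}w(t)\,dt\qquad\text{for }\operatorname{Re}z\in U:=\{x:L(x)\in\operatorname{int}\mathcal C^*\}\neq\emptyset.\tag{5}$$
Here $\mathcal C\subset\mathbb R^D$ is a closed pointed convex cone with nonempty interior, $\mathcal C^*$ is its dual, and $L$ is a real affine map. The weight $w$ is continuous, is positive on $\operatorname{int}\mathcal C$, and satisfies
$$w(t+t')\ge w(t),\qquad w(at)=a^{P-D}w(t)\qquad(t,t'\in\mathcal C,\ a>0).\tag{6}$$

For an arrangement, Euler's integral gives (5) with $\mathcal C=\mathbb R^m_{\ge0}$, $L=(\ell_j)$ and $w=\prod t_j^{p_j-1}/(p_j-1)!$. After the sign change made before (3), any given chamber has the form $U\cap O$ for an orthant $O$. So the next lemma applies to all chambers.

**Lemma 6.** *Let $H$ be a Laplace denominator and $B=U\cap O\neq\emptyset$.*

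*(a) $I_B(r)$ is independent of $x\in B$, and $|I_B(r)|\le\|G_r\|_x\,|x^{-r}|/H(x)$.*

*(b) If $B$ is unbounded, then $I_B=0$.*

*(c) If $0\in U$, then $a_r=\sum_OI_{U\cap O}(r)+R(r)$, and $R$ is negligible.*

*(d) Up to negligible terms, $I_B$ depends only on the function $F$ and the point $x$, and it is linear in $F$.*

*Proof.* On the fibre we have $|z_k|\ge|x_k|$, and $|H(z)|\ge H(x)$ by (5). So the integrand of (1) has modulus at most
$$\frac{\|G_r\|_x\,|x^{-r-\mathbf 1}|}{H(x)}\prod_k|z_k/x_k|^{-r_k/2-1}.\tag{7}$$
Cauchy's theorem in each variable gives independence of $x$, and integrating (7) gives the bound in (a).

An unbounded $B$ contains a ray. Along it, $H$ and all $|x_k|$ are nondecreasing, and some $|x_k|\to\infty$. The bound in (a) then tends to $0$, which proves (b).

For (c), open each small circle in Cauchy's formula for $[z^r]G_r/H$ into two vertical lines. The coefficients of $1/H$ grow at most exponentially, and the omitted $g_\alpha$ have $|\alpha|>r_{\min}/2$. Since $G$ is entire, $R$ is negligible.

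For (d), fix $A$. By (7), restricting (1) to a sufficiently large fixed box in the fibre changes it by $O(e^{-A|r|})$. On this box, replacing $G_r$ by $G$ makes a negligible change. ∎

## 4. Proof of Theorem 1

Fix an orthant $O$, write $h=h_\rho$, and let $K_S=\{x\in O:\ell_j(x)\ge0\text{ for }j\in S\}$. The function $h$ is strictly convex on $O$. If $K_S$ is bounded, $h$ has a unique minimizer on it. Otherwise $\inf_{K_S}h=-\infty$. The Karush–Kuhn–Tucker conditions say that
$$\sigma\text{ minimizes }h\text{ on }K_S\iff\sigma\in K_S\text{ and }S\cap J(\sigma)\text{ is supporting}.\tag{8}$$
In particular, there are finitely many contributing points.

For $Y\subseteq Z\subseteq[m]$, let $\Pi(Y,Z)$ be the set of $x\in K_Y$ with $\ell_j(x)<0$ for all $j\in Z\setminus Y$.

**Claim.** *If $\Pi(Y,Z)$ has no point of height at most $a$, then*
$$\sum_{Y\subseteq S\subseteq Z}(-1)^{|S\setminus Y|}\,\mathbb 1\big[\inf\nolimits_{K_S}h>a\big]=\mathbb 1[Y=Z].\tag{9}$$

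Indeed, the indicator of $\Pi(Y,Z)$ is $\sum_S(-1)^{|S\setminus Y|}\mathbb 1_{K_S}$. So the same combination of the indicators of the closed convex sets $K_S\cap\{h\le a\}$ is zero. The Euler characteristic is a linear functional on the span of such indicators, equal to $1$ on every nonempty closed convex set [8, Theorem I.7.4]. Hence the signs of those $S$ with $\inf_{K_S}h\le a$ sum to zero. All the signs together sum to $\mathbb 1[Y=Z]$, which proves (9).

**(a)** Let $B\subset O$ be bounded. Then $\Pi(B^+,[m])\subseteq\overline B$, so (9) applies for very negative $a$ and gives
$$\sum_{S\supseteq B^+,\ K_S\text{ bounded}}(-1)^{|S\setminus B^+|}=\mathbb 1[B\subset U].$$
Group the terms by the minimizer $\sigma$ on $K_S$, using (8). There are three cases.

* If some $j\in B^+$ has $\ell_j(\sigma)<0$, the group is empty.
* If some $j\notin B^+$ has $\ell_j(\sigma)>0$, adding or removing $j$ cancels the group in pairs.
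* Otherwise $\sigma\in\overline B$, and the group sums to $m_\sigma(B)$ by definition.

In the first two cases $\sigma\notin\overline B$, so $m_\sigma(B)=0$. This proves the identity for the weights. The formula for $a_r$ follows from Lemma 6(b,c).

**(b)** Write $J=J(\sigma)$. For $Y\subseteq J$ let $\mu(Y)=\sum(-1)^{|S\setminus Y|}$, summed over supporting $S\supseteq Y$. A chamber $B$ adjacent to $\sigma$ is determined by $B^+\cap J$, and $m_\sigma(B)=\mu(B^+\cap J)$. Clearly $m_\sigma(B_\sigma)=\mu(J)=1$.

Let $Y\ne J$ and $\mu(Y)\ne0$. For $Z=J$ and $a$ slightly below $h(\sigma)$, the left side of (9) equals $\mu(Y)$, by (8). So by the Claim, $\Pi(Y,J)$ contains a point $x$ lower than $\sigma$. Replacing $x$ by $(1-\varepsilon)x$ makes all its defining inequalities strict. The points of the segment $(\sigma,x]$ close to $\sigma$ then lie in a chamber $B$ adjacent to $\sigma$ with $B^+\cap J=Y$. They are lower than $\sigma$ by convexity. This proves (b), and it shows that every $Y$ with $\mu(Y)\ne0$ comes from a chamber.

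**(c)** By Möbius inversion, $\sum_{Y\supseteq S''}\mu(Y)=\mathbb 1[S''\text{ is supporting}]$. This vanishes for every $S''\subseteq S$. Inclusion–exclusion gives $\sum_{Y\cap S=S'}\mu(Y)=0$. ∎

## 5. Proof of Theorem 2

The idea is to expand $z^{-r}$ and the numerator while keeping the singular factor exact. A doubling inequality then bounds the error by the main term.

Let $H$ be a Laplace denominator and $\sigma\in\overline U\cap O$. Define a linear map $u:\mathbb R^D\to\mathbb R^d$ by
$$t\cdot L(\sigma\zeta)=t\cdot L(\sigma)-u(t)\cdot(\zeta-\mathbf 1).$$
Put $y(t)=(u(t)-r)/\sqrt r$ and $d\nu=e^{-t\cdot L(\sigma)}w(t)\,dt$, and let
$$W[Q]=(r_1\cdots r_d)^{-1/2}\int_{\mathcal C}\big(Q(\partial)\varphi\big)(y(t))\,d\nu(t),\qquad W=W[1].\tag{10}$$
For arrangements this is (3).

**Proposition 7.** *Suppose that some $\lambda\in\mathcal C$ satisfies $\lambda\cdot L(\sigma)=0$ and $|y(\lambda)|\le M$. Let $0<\delta\le\frac12$. Let $g$ be holomorphic near the tube $\{|\operatorname{Re}\zeta_k-1|\le\delta\text{ for all }k\}$ and satisfy there*
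$$|g(\zeta)|\le A\prod_k\max(1,|\zeta_k|/2)^{r_k/2}.$$
*Let $\xi$ be a real point of the tube with $\sigma\xi\in U$. Then, as $r_{\min}\to\infty$,*
$$\frac1{(2\pi i)^d}\int_{\xi+i\mathbb R^d}\frac{g(\zeta)}{H(\sigma\zeta)}\frac{d\zeta}{\zeta^{r+\mathbf 1}}=\sum_{|\alpha|<N}r^{-\alpha/2}W[Q_\alpha^g]+O\big(A\,r_{\min}^{-N/2}\,W\big),$$
*and $W[Q^g_\alpha]=O(AW)$ for $|\alpha|<N$. The constants depend only on $d,P,N,M,\delta$.*

*Proof.* **Step 1: an exact formula.** Put $\varepsilon_k=r_k^{-1/2}$ and $\eta=r_{\min}^{-1/2}$. Insert (5), exchange the two absolutely convergent integrals, and substitute $\zeta=\mathbf 1+\varepsilon s$. The left side becomes
$$(r_1\cdots r_d)^{-1/2}\int_{\mathcal C}\mathcal K(y(t))\,d\nu(t),$$
where
$$\mathcal K(y)=\frac1{(2\pi i)^d}\int e^{y\cdot s}f(s)\,ds,\qquad f(s)=g(\mathbf 1+\varepsilon s)\prod_ke^{s_k/\varepsilon_k}(1+\varepsilon_ks_k)^{-r_k-1}.$$
Once $\eta\le\delta$, we may move the contour for each $y$ to $\operatorname{Re}s=c$, where $c\in\{\pm1\}^d$ satisfies $c\cdot y=-|y|$.

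**Step 2: expanding the kernel.** We show that
$$\int_{\operatorname{Re}s=c}\Big|f(s)-e^{s\cdot s/2}\sum_{|\alpha|<N}\varepsilon^\alpha Q_\alpha^g(s)\Big|\,|ds|=O(A\eta^N).\tag{11}$$

First let $|s|\le\eta^{-1/4}$, and note that $|s|\ge1$. If $\Phi(\varepsilon,s)$ denotes the left side of (2), then $f(s)=e^{s\cdot s/2}\Phi(\varepsilon,s)$. The function $\tau\mapsto\Phi(\tau\varepsilon,s)$ is holomorphic and $O(A)$ on the disc $|\tau|\le\delta/(\eta|s|^3)$. For small $\eta$ this disc has radius at least $2$. By Cauchy's estimates, the Taylor remainder of order $N$ at $\tau=1$ is $O(A\eta^N|s|^{3N})$. Integrating against $|e^{s\cdot s/2}|$ gives $O(A\eta^N)$.

Now let $|s|>\eta^{-1/4}$. Write $s=c+i\omega$ and
$$q_k=\frac{|1+\varepsilon_ks_k|}{1+\varepsilon_kc_k}\ge\Big(1+\frac{\omega_k^2}{4r_k}\Big)^{1/2}.$$
We have $\max(1,|\zeta_k|/2)\le q_k$ and $e^{c_k/\varepsilon_k}(1+\varepsilon_kc_k)^{-r_k-1}=O(1)$. Therefore
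$$|f(s)|=O\Big(A\prod_k\big(1+\omega_k^2/(4r_k)\big)^{-r_k/4}\Big).$$
Each factor is nonincreasing in $r_k$. So $|f(s)|=O(A|s|^{-4N-d})$ once $r_{\min}\ge8N+2d$, and its integral over this region is $O(A\eta^N)$. The Gaussian terms obey the same bound, because the coefficients of $Q_\alpha^g$ are $O(A)$. This proves (11).

Since $(2\pi i)^{-d}\int e^{y\cdot s+s\cdot s/2}Q(s)\,ds=Q(\partial)\varphi(y)$, we obtain, for all $y\in\mathbb R^d$,
$$\mathcal K(y)=\sum_{|\alpha|<N}\varepsilon^\alpha Q_\alpha^g(\partial)\varphi(y)+O(A\eta^Ne^{-|y|}).\tag{12}$$

**Step 3: doubling.** For $a\ge1$ let $\Omega_a=\{t\in\mathcal C:|y(t)-y(\lambda)|\le a\}$. This set has finite $\nu$-measure, since $\int e^{u(t)\cdot(\xi-\mathbf 1)}d\nu=1/H(\sigma\xi)<\infty$.

The map $t\mapsto t'=(1-1/a)\lambda+t/a$ sends $\Omega_a$ into $\Omega_1$ and has Jacobian $a^{-D}$. By (6), $w(t')\ge a^{D-P}w(t)$. Also $t'\cdot L(\sigma)=t\cdot L(\sigma)/a\le t\cdot L(\sigma)$. Hence
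$$\nu(\Omega_a)\le a^P\nu(\Omega_1).$$
As $\varphi(y(t))$ is bounded below on $\Omega_1$, it follows that
$$\int e^{-|y(t)|}d\nu\le\sum_{a=1}^\infty e^{M+1-a}a^P\,\nu(\Omega_1)=O\Big(\int\varphi(y(t))\,d\nu\Big).\tag{13}$$
Integrating (12) against $\nu$ and using (13) gives the expansion. Since $Q^g_\alpha(\partial)\varphi=O(Ae^{-|y|})$, (13) also gives $W[Q^g_\alpha]=O(AW)$. ∎

*Proof of Theorem 2.* Let $\sigma$ minimize $h_r$ on $\overline U\cap O$. Since $U\cap O\neq\emptyset$, Slater's condition holds. So there is a Lagrange multiplier $\lambda\in\mathcal C$ with $\lambda\cdot L(\sigma)=0$ and $u(\lambda)=r$.

Substitute $z=\sigma\zeta$ in (1). The change of orientation cancels $\operatorname{sgn}B$. Apply Proposition 7 to $G_r(\sigma\zeta)$, with $A=\|G\|_{2\sigma}$, $M=0$ and $\delta=\frac12$.

On the polydisc $|\zeta_k|\le\frac32$ we have $|(G-G_r)(\sigma\zeta)|\le A(3/4)^{r_{\min}/2}$. So replacing $G_r$ by $G$ in the $Q_\alpha^g$ changes the result by no more than the error term. Formula (4) follows from Lemma 6(b,c). ∎

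This proof applies to every Laplace denominator.

## 6. Proof of Theorem 3

By Theorem 1(b) and Lemma 6(a), $I_\sigma-I_{B_\sigma}$ is exponentially smaller than $|\sigma^{-r}|$. Apply Proposition 7 to $I_{B_\sigma}$ at the fixed point $\sigma$, with denominator $\ell^J$, a multiplier $\lambda\in n\Lambda$, and
$$g(\zeta)=\big(G_r/\ell^{[m]\setminus J}\big)(\sigma\zeta).$$
Choose $\delta$ so that the $\ell_j(\sigma\zeta)$ with $j\notin J$ are bounded away from zero on the tube. The vector $y(\lambda)=-\sqrt n\,\theta/\sqrt r$ is bounded. As before, we may replace $G_r$ by $G$ in the $Q_\alpha^g$.

It remains to expand $W[Q]$, for a fixed polynomial $Q$, in powers of $\eta=n^{-1/2}$. Substitute $\sum_{J_+}t_jv_j=n\rho+\sqrt n\,y$, and $t_j=\sqrt n\,s_j$ for $j\in J_0$. Since $T$ is homogeneous of degree $p(J_+)-\dim E$, we get
$$W[Q]=n^\kappa\int_E\int_{\mathbb R_{\ge0}^{J_0}}T(\rho+\eta y)\,f_\eta\Big(y+\sum_{J_0}s_jv_j-\theta\Big)\prod_{J_0}\frac{s_j^{p_j-1}}{(p_j-1)!}\,ds\,dy,\tag{14}$$
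where
$$f_\eta(x)=\prod_k(\rho_k+\eta\theta_k)^{-1/2}\cdot\big(Q(\partial)\varphi\big)\big(x/\sqrt{\rho+\eta\theta}\big).$$
For small $\eta$, each $\eta$-derivative of $f_\eta(x)$ is $O(e^{-c|x|^2})$ for some $c>0$. We need two further facts.

*The Gaussian factor decays in all the variables.* Pick $\lambda^0\in\Lambda$ that is positive on all of $J_+$. Suppose $y+\sum s_jv_j=0$ with $s\ge0$ and $y=\sum_{J_+}\gamma_jv_j$. Then $\lambda^0+\varepsilon(\gamma,s)\in\Lambda$ for small $\varepsilon>0$. So $s=0$, and hence $y=0$. By homogeneity, $|y+\sum s_jv_j|\ge c(|y|+|s|)$ on the domain of integration.

*The density $T$ has an expansion at $\rho$.* A truncated power is polynomial on each of finitely many polyhedral cones, and it is continuous and positive on the interior of its support [9]. The point $\rho=\sum_{J_+}\lambda_j^0v_j$ lies in that interior. So for small $y$, $T(\rho+y)$ is a finite sum $\sum_lT_l(y)$. Here $T_l$ is positively homogeneous of degree $l$ and bounded on the unit sphere, and $T_0=T(\rho)>0$. Since $T$ grows polynomially,
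$$T(\rho+\eta y)=\sum_{l<N}\eta^lT_l(y)+O\big(\eta^N(1+|y|)^{N+P}\big)\qquad\text{for all }y\in E.$$

We can therefore expand (14) term by term, with remainder $O(n^\kappa\eta^N)$. Expanding also $r^{-\alpha/2}=\eta^{|\alpha|}(\rho+\eta\theta)^{-\alpha/2}$ gives the stated series. Only the $Q_\alpha^g$ with $|\alpha|\le l$ enter $c_l$. Setting $\eta=0$ inside the integral, with $Q=Q^g_0$, gives $c_0$. ∎

In the simple generic case, $J_0=\emptyset$ and $T$ is a polynomial near $\rho$. Since $Q_\alpha^g$ has the parity of $|\alpha|$, the odd coefficients vanish at $\theta=0$. This recovers the series in powers of $1/n$ from [1].

## 7. Proof of Theorem 4

Let $\beta^*(\rho)$ denote the maximum in the theorem.

### Step 1: the upper bound

If $G\in\mathfrak a_\sigma$, then $I_\sigma$ is negligible. To see this, write $F$ as a sum of terms $f_S/(\ell^S\ell^{[m]\setminus J(\sigma)})$, with $f_S$ entire and $S$ not supporting. Take one such term and a chamber $B$ adjacent to $\sigma$. By Lemma 6(a,d), up to negligible terms its integral $I_B$ depends only on $B^+\cap S$. Now apply Theorem 1(c).

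For every other contributing $\sigma$, each chamber in $I_\sigma$ contains points $x$ arbitrarily close to $\sigma$, and $I_B=O(|x^{-r}|)$. Theorem 1(a) gives $\overline\beta\le\beta^*$.

### Step 2: the ideal in regular directions

Call $\rho$ *regular* if, at each contributing point $\sigma$, the vectors $b_j$ of every supporting set span the same space as those of $J(\sigma)$.

A non-regular direction has the form $\sigma\xi$, where $\sigma$ lies in a real flat of some codimension $s$, and $\xi$ lies in a span of some $b_j$ of dimension less than $s$. Such directions are covered by finitely many smooth images of spaces of dimension less than $d$. So almost every direction is regular.

We use a standard theorem on face rings [10, §§II.5, III.2]. Let $\Delta$ be the boundary complex of a simplicial $k$-polytope, and let $\mathcal A$ be a finite-dimensional quotient of the face ring $\mathbb C[\Delta]$ by $k$ linear forms. Then $\mathcal A$ is spanned by the squarefree monomials of faces. Its top piece $\mathcal A_k$ is one-dimensional, and the pairings $\mathcal A_l\times\mathcal A_{k-l}\to\mathcal A_k$ are perfect.

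**Lemma 8.** *Let $\rho$ be regular, let $\sigma$ be contributing, and put $J=J(\sigma)$. Let $f\notin\mathfrak a_\sigma$ be entire.*

*(a) If $q$ is a polynomial with $q(\sigma)\ne0$, then $qf\notin\mathfrak a_\sigma$.*

*(b) There are a polynomial $\psi$, a supporting set $S$ and an entire function $g$, not identically zero on the flat $V=\{\ell_j=0:j\in J\}$, such that*
$$\psi f\equiv g\,\ell^J\Big/\prod_{j\in S}\ell_j\pmod{\mathfrak a_\sigma}.$$

*Proof.* Choose affine coordinates $(x,y)$ in which $x=(x_1,\dots,x_s)$ is a basis of the span of the $\ell_j$, $j\in J$. The generators of $\mathfrak a_\sigma$ are homogeneous polynomials in $x$. Let $\mathcal A$ be the quotient of $\mathbb C[x]$ by them.

At a common zero $x$ of the generators, the set $\{j\in J:\ell_j(x)=0\}$ must be supporting. By regularity, $x=0$. So $\mathcal A$ is finite-dimensional.

Let $X$ consist of $p_j$ copies of each $j\in J$, and put $k=|X|-s$. The set
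$$\Big\{t\in\mathbb R^X_{\ge0}:\sum_{i\in X} t_i\,\sigma b_i=\rho\Big\}$$
is a nonempty polytope, because the coordinates of each $\sigma b_i$ sum to $1$. By regularity, the support of each vertex is a basis. The other $k$ coordinates are therefore local coordinates at that vertex, and the polytope is simple of dimension $k$.

Let $\Delta$ be the boundary complex of its dual. A set $I\subseteq X$ is a face of $\Delta$ exactly when the indices occurring in $X\setminus I$ form a supporting set. Send the variable of each copy of $j$ to $\ell_j$. This is a surjection onto $\mathbb C[x]$ whose kernel is generated by $k$ linear forms. It maps the ideal of non-faces onto the ideal defining $\mathcal A$. So the face ring theorem applies to $\mathcal A$. In particular, $\mathcal A_k$ is spanned by $\ell^J/\prod_{j\in S}\ell_j$ for some supporting basis $S$. (If $k=0$, then $\mathcal A=\mathbb C$ and this is immediate.)

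By Taylor's formula in $x$, the entire functions modulo $\mathfrak a_\sigma$ form the graded ring $\mathcal A\otimes\mathcal E$, where $\mathcal E$ is the ring of entire functions of $y$. Let $f_l$ be the nonzero component of $f$ of lowest degree.

The component of $qf$ in degree $l$ is $q(0,y)f_l\neq0$, which proves (a). By perfectness, some $\psi\in\mathcal A_{k-l}$ has $\psi f_l\ne0$. Then $\psi f=\psi f_l\in\mathcal A_k\otimes\mathcal E$, which proves (b). ∎

### Step 3: the lower bound for almost every direction

There are finitely many possibilities for $J$ and its family of supporting sets. For each one that occurs in a regular direction with $G\notin\mathfrak a_\sigma$, fix $\psi,S,g$ as in Lemma 8(b), with $f=G$.

The zeros of $g$ form a null set in $V\cap\mathbb R^d$. So the directions $\sigma\xi$ with $\sigma$ in this set and $\xi\in\operatorname{span}(b_j:j\in J)$ form a null set in $\mathbb R^d$. Let $\rho$ be regular and outside these null sets. We may assume $\beta^*(\rho)>-\infty$. Let $\sigma$ attain this maximum; then $g(\sigma)\ne0$.

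Choose a polynomial $\chi$ with $\chi(\sigma)=1$ that vanishes to order $N>2P+d$ at all other contributing points. Apply Theorem 1 to $\chi\psi F$, with $r=\lfloor n\rho\rfloor$.

By Step 1, the term at $\sigma$ differs negligibly from the term at $\sigma$ for
$$F_1=\frac{\chi g}{\ell^{[m]\setminus J}\prod_{j\in S}\ell_j}.$$
By Theorem 1(b), this is the fibre integral of $F_1$ over $(1-\varepsilon)\sigma$, up to exponentially smaller terms. The same holds in the smaller arrangement of $F_1$, where $\sigma$ is still contributing. Theorem 3, applied in that arrangement, shows that the term has modulus at least $cn^{-d/2}|\sigma^{-r}|$ with $c>0$.

At any other contributing point $\sigma'$, either $G\in\mathfrak a_{\sigma'}$ and the term is negligible, or $h_\rho(\sigma')\le h_\rho(\sigma)$. In the second case Theorem 3 bounds the term by $O(n^{P-N/2}|\sigma^{-r}|)$.

Hence $[z^r]\,\chi\psi F$ has exponential rate $h_\rho(\sigma)$. It is a fixed finite linear combination of coefficients $a_{r-\alpha}$. So $\overline\beta(\rho)\ge\beta^*(\rho)$.

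### Step 4: all directions

The function $\overline\beta$ is upper semicontinuous by its definition. By Step 3, it therefore suffices to show the following. If $\sigma$ is contributing for $\rho$ and $G\notin\mathfrak a_\sigma(\rho)$, then
$$\liminf\beta^*(\rho')\ge h_\rho(\sigma)\qquad\text{as }\rho'\to\rho\text{ through regular directions.}\tag{15}$$

Work in the orthant of $\sigma$. Let $J=J(\sigma)$, and let $\mathcal S$ be the family of supporting sets for $(\sigma,\rho)$. For $S\in\mathcal S$, the set $K_S$ is bounded by (8). Let $\sigma_S$ minimize $h_{\rho'}$ on it. By compactness and uniqueness of minimizers, $\sigma_S\to\sigma$ as $\rho'\to\rho$. From now on, heights refer to $h_{\rho'}$. For $\rho'$ close to $\rho$:

* $J(\sigma_S)\subseteq J$ for all $S\in\mathcal S$;
* for each $S\subseteq J$ outside $\mathcal S$, the set $K_S$ contains a point lower than all these minimizers, by (8) and continuity.

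List the distinct points $\sigma_S$ as $x^{(1)},\dots,x^{(q)}$, in order of nonincreasing height. They are contributing for $\rho'$. To prove (15), it is enough to show that $G\notin\mathfrak a_{x^{(i)}}(\rho')$ for some $i$. Suppose instead that $G$ lies in all these ideals. Define
$$\mathfrak b_i=\big\langle\,\ell^{J\setminus S}:\ S\subseteq J,\text{ and either }S\notin\mathcal S\text{ or }\sigma_S\in\{x^{(i)},\dots,x^{(q)}\}\,\big\rangle .$$
Then $\mathfrak b_1=\langle1\rangle$ and $\mathfrak b_{q+1}=\mathfrak a_\sigma(\rho)$. We reach a contradiction by showing that $G\in\mathfrak b_i$ implies $G\in\mathfrak b_{i+1}$.

Write $x=x^{(i)}$, $J'=J(x)$, $\mathfrak a'=\mathfrak a_x(\rho')$ and $Z=\{j\in J:\ell_j(x)\ge0\}$. We need two inclusions.

*First, $\mathfrak b_{i+1}\subseteq\mathfrak a'$.* For a generator $\ell^{J\setminus S}$ of $\mathfrak b_{i+1}$, the set $K_S$ contains a point other than $x$ that is no higher than $x$. So does $K_{S\cap J'}\supseteq K_S$. By (8) and uniqueness of minimizers, $S\cap J'$ is not supporting at $x$. Thus $\ell^{J'\setminus S}\in\mathfrak a'$, and it divides $\ell^{J\setminus S}$.

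*Second, $\ell^{J\setminus Z}\mathfrak a'\subseteq\mathfrak b_{i+1}$.* Let $S'\subseteq J'$ be non-supporting at $x$, and put $S=(Z\setminus J')\cup S'$. Then $\ell^{J\setminus Z}\ell^{J'\setminus S'}=\ell^{J\setminus S}$. The point $x$ lies in $K_S$, but by (8) it is not the minimizer. So either $S\notin\mathcal S$, or $\sigma_S$ is strictly lower than $x$. In both cases $\ell^{J\setminus S}\in\mathfrak b_{i+1}$.

Now let $G\in\mathfrak b_i$. Every $S$ with $\sigma_S=x$ is contained in $Z$. So $G=f\,\ell^{J\setminus Z}+G'$, with $f$ entire and $G'\in\mathfrak b_{i+1}$. Since $G\in\mathfrak a'$, the first inclusion gives $f\,\ell^{J\setminus Z}\in\mathfrak a'$. Since $\ell^{J\setminus Z}(x)\ne0$, Lemma 8(a) gives $f\in\mathfrak a'$. The second inclusion now gives $G\in\mathfrak b_{i+1}$. ∎

## 8. Nonlinear denominators

A real polynomial $f$ with $f(0)=1$ is *real-zero* if $s\mapsto f(sx)$ has only real roots for every $x\in\mathbb R^d$. Products of the linear forms $\ell_j$ are the simplest examples.

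**Theorem 5.** *There is a constant $p_0(d)$ with the following property. Let $H$ be a product of factors $f^p$, with real exponents, each of one of these types:*

*(i) $f=\det(I-\sum_k z_kA_k)$, with real symmetric $q\times q$ matrices $A_k$, and $p\ge(q+1)/2$;*

*(ii) $f$ is a nonconstant real-zero polynomial, and $p\ge p_0(d)$.*

*Let $U$ be the component of $\{H\ne0\}\subset\mathbb R^d$ containing $0$. Then Theorem 2, including (4), holds for the bounded sets $B=U\cap O$, with $W_B$ given by (10) and $P=\sum p\deg f$. If $G$ is nonzero at one of the highest of the points $\sigma_B(\rho)$, then*
$$\overline\beta(\rho)=\max_Bh_\rho(\sigma_B(\rho)).$$

So the dominant singularities are found by at most $2^d$ convex programs. No smoothness, transversality or minimality is assumed.

*Proof.* Products of Laplace denominators whose domains contain $0$ are again Laplace denominators. So for the first assertion it suffices to check (5) and (6) for each factor.

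For type (i), use the Wishart integral over the positive semidefinite cone [11, Ch. VII]. Its weight is a positive multiple of $\det(t)^{p-(q+1)/2}$, which satisfies (6).

For type (ii), we need positivity and monotonicity of the Riesz kernel. Positivity, and even log-concavity, for large exponents were recently proved in [12]. We give a short Gaussian approximation argument for what we need.

Homogenize $f$ and pass to the quotient by its lineality space. This gives a complete hyperbolic polynomial $\tilde f$ on $\mathbb R^D$, with $D\le d+1$, and $f=\tilde f\circ L$ for an affine map $L$. Let $\Gamma$ be its open hyperbolicity cone and $\mathcal C=\Gamma^*$.

By Gårding's theory [13], for $x\in\Gamma$ and real $y$ we have $\tilde f(x+\zeta y)=\tilde f(x)\prod_l(1+\zeta\mu_l)$ with real $\mu_l$. Moreover, $\|y\|^2=\sum\mu_l^2$ is a positive definite quadratic form in $y$. Hence
$$e^{-p\|y\|^2/2}\le M(y):=\big|\tilde f(x)/\tilde f(x+iy)\big|^p\le(1+\|y\|^2)^{-p/2}.$$
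So for $p>D+1$ the Riesz kernel
$$w(t)=(2\pi)^{-D}\int_{\mathbb R^D}e^{t\cdot(x+iy)}\tilde f(x+iy)^{-p}\,dy$$
is $C^1$. It is real, independent of $x$, supported in $\mathcal C$, and homogeneous of degree $p\deg f-D$. Its Laplace transform is $\tilde f^{-p}$ [13].

Given $t\in\operatorname{int}\mathcal C$, let $x$ minimize $t\cdot x-p\log\tilde f(x)$ on $\Gamma$. Then $t\cdot y=p\sum\mu_l$. Let $0\ne t'\in\mathcal C$. Since $x\pm y\in\Gamma$ for $\|y\|<1$, the ratio $a(y)=t'\cdot y/(t'\cdot x)$ satisfies $|a(y)|\le\|y\|$. The derivative $\partial_{t'}w(t)$ is a positive multiple of
$$\int(1+ia)\,e^{i\phi}M\,dy,\qquad \phi=p\sum_l(\mu_l-\arctan\mu_l),\qquad|\phi|\le p\|y\|^3/3.$$
We have $\cos\phi-a\sin\phi\ge1-\phi^2/2-|a\phi|$. So in coordinates orthonormal for $\|\cdot\|$, this integral is at least
$$\int e^{-p\|y\|^2/2}dy-\int\frac{p^2\|y\|^6/18+p\|y\|^4/3}{(1+\|y\|^2)^{p/2}}\,dy=p^{-D/2}\big((2\pi)^{D/2}-O_D(1/p)\big).$$
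This is positive for $p\ge p_0(d)$, which gives (6). Taking $t'=t$ and using Euler's identity gives $w(t)>0$. The first assertion now follows from Section 5.

For the rate, the upper bound follows from Lemma 6. For the lower bound, take $r=\lfloor n\rho\rfloor$. Apply Proposition 7 at each fixed point $\sigma_B(\rho)$, with multiplier $n\lambda$, where $\lambda$ is the Lagrange multiplier for $\rho$.

Let $Z=\{t\in\mathcal C:|t|\le1\}$. Then $\nu(n\lambda+Z)\ge\nu(Z)>0$ by (6), so $W\ge cn^{-d/2}$. Also $\Omega_1\subseteq\{|u|\le Cn\}$, and this set has $\nu$-measure $O(n^P)$ by scaling. So $W=O(n^P)$ by (13).

As in Step 3 of Section 7, multiply $F$ by a polynomial that equals $1$ at the chosen highest point and vanishes to order greater than $2P+d$ at the other points. The chosen term then dominates, which gives the lower bound. ∎
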